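\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{{\bf Theorem}}
\newtheorem{corollary}[subsection]{{\bf Corollary}}
\newtheorem{proposition}[subsection]{{\bf Proposition}}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\theoremstyle{remark}
\newtheorem{example}[subsection]{{\it Example}}
\numberwithin{equation}{section}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\baselineskip=14pt
\title[Orders of Bogomolov multipliers]{Commuting probability and the order of the Bogomolov multiplier}
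\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For every prime $p$ and every $r\ge1$, we determine the largest commuting probability of a finite $p$-group whose Bogomolov multiplier has order at least $p^r$. The case $r=1$ is a theorem of Jezernik and Moravec. For $r\ge2$ the maximum is $p^{-4}+(p+1)(p^2-1)p^{-r-4}$, except that for $r=5$ a group of Suzuki type does better. It follows that a lower bound $\eps$ on the commuting probability of a finite group bounds the order of its Bogomolov multiplier if and only if $\eps>1/16$. We also show that the exponent of the multiplier is at most $\eps^{-1/2}$, and that for $p$-groups this is optimal up to a bounded power of $p$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $G$ be a finite group and $G\wedge G$ its nonabelian exterior square. The kernel of the commutator map $G\wedge G\to[G,G]$ is the Schur multiplier of $G$. Its quotient by the subgroup generated by all $x\wedge y$ with $xy=yx$ is the {\it Bogomolov multiplier} $\B_0(G)$. By the work of Bogomolov \cite{Bog88} and Moravec \cite{Mor12}, this group is dual to the unramified Brauer group of the field of invariants of a faithful complex representation of $G$. It therefore obstructs a positive answer to Noether's problem.

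The {\it commuting probability} $\cp(G)$ is the proportion of commuting pairs in $G\times G$. It equals $\kk(G)/|G|$, where $\kk(G)$ is the number of conjugacy classes. Jezernik and Moravec \cite{JM15} proved that a $p$-group with $\cp(G)>(2p^2+p-2)/p^5$ has trivial Bogomolov multiplier, and that this constant is sharp. They later showed \cite{JM18} that if $\cp(G)>\eps>0$, then $\exp\B_0(G)$ is bounded in terms of $\eps$, while $|\B_0(G)|$ is bounded in terms of $\eps$ and the numbers of generators of the Sylow subgroups.

In this paper we find the exact relation between $\cp(G)$ and $|\B_0(G)|$. Put
\[
\beta(p,r)=\begin{cases}
(2p^2+p-2)/p^5 & \text{if } r=1,\\
(p^5+p^4-1)/p^9 & \text{if } r=5,\\
\bigl(p^r+(p+1)(p^2-1)\bigr)/p^{r+4} & \text{otherwise.}
\end{cases}
\]
As $r$ grows, these numbers decrease strictly to $p^{-4}$.

\begin{theorem}\label{t:main}
Let $G$ be a finite $p$-group and $r\ge1$. If $\cp(G)>\beta(p,r)$, then $|\B_0(G)|<p^r$. For every $p$ and $r$ there is a $p$-group with $\cp(G)=\beta(p,r)$ and $|\B_0(G)|=p^r$.
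\end{theorem}

In particular, every finite $p$-group satisfies
\[
\cp(G)\le\frac1{p^4}+\frac{1-p^{-4}}{|\B_0(G)|}.
\]
The bounds for $p=2$ hold for all finite groups.

\begin{corollary}\label{c:global}
Let $G$ be a finite group and $r\ge1$. If $\cp(G)>\beta(2,r)$, then $|\B_0(G)|<2^r$.
\end{corollary}

The sharp global thresholds are thus $\frac14,\frac{13}{64},\frac{17}{128},\frac{25}{256},\frac{47}{512},\frac{73}{1024},\dots$, of which the first is due to \cite{JM15}. Their limit is $1/16$. So the dependence on the number of generators in \cite{JM18} can be removed when $\eps>1/16$, and cannot be removed otherwise. For the exponent we obtain an explicit bound.

\begin{theorem}\label{t:exp}
Every finite group $G$ satisfies $\cp(G)\le(\exp\B_0(G))^{-2}$. For every prime $p$ and all $k,m\ge1$, there is a $p$-group $G$ with $\cp(G)>p^{-2k-2}$ such that $\B_0(G)$ maps onto $(\Z/p^k\Z)^m$.
\end{theorem}

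Unlike Theorem \ref{t:main}, this leaves a gap of a factor $p^2$ in the commuting probability, which we do not close for $k\ge2$. Families of $p$-groups whose multipliers have unbounded exponent were given earlier in \cite{FJ16}.

The proof of Theorem \ref{t:main} takes place in the commutativity preserving covers of \cite{JM18}. As in \cite{JM15}, we study a minimal counterexample, but our tool is character theory. If $\cp(G)>p^{-4}$, then the cover must have many characters of degree $p$ over each nontrivial character of $\B_0(G)$. Section \ref{s:free} bounds the number of such characters in terms of maximal subgroups and class sizes. Section \ref{s:cp} proves the theorem by induction on $r$. We include the case $r=1$, so that nothing depends on classifications of groups of small order or on machine computation. Section \ref{s:app} treats arbitrary finite groups and exponents.

\section{Commutator-free subgroups}\label{s:free}

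\noindent
We write $H'=[H,H]$, and $t^H$ for the conjugacy class of $t$ in $H$. Recall that commuting probability does not decrease on passing to a subgroup \cite{Gal70}.

Call a normal subgroup $B$ of a finite group $E$ {\it commutator-free} if $B\le E'$ and $B$ contains no nontrivial commutator. Then $B$ is central, and two elements of $E$ commute precisely when their images in $E/B$ do. Hence corresponding classes of $E$ and $E/B$ have the same size, and $\cp(H)=\cp(H/B)$ whenever $B\le H\le E$. These subgroups are the kernels of the stem central CP extensions of \cite{JM18}.

\begin{proposition}[{\cite[Section 4]{JM18}}]\label{p:cover}
Every finite group $G$ is isomorphic to $E/B$, where $B\cong\B_0(G)$ is commutator-free in $E$. Conversely, if $B$ is commutator-free in $E$, then $B$ is a homomorphic image of $\B_0(E/B)$.
\end{proposition}

The next lemma is a consequence of Schur's theory \cite{Sch04}. See \cite{KW25} for an account in the setting of Bogomolov multipliers.

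\begin{lemma}\label{l:schur}
Let $B$ be commutator-free in $E$, let $G=E/B$, and let $\alpha$ be a linear character of $B$. There are exactly $\kk(G)$ irreducible characters of $E$ over $\alpha$. The squares of their degrees add up to $|G|$, and each degree is divisible by the order of $\alpha$.
\end{lemma}
\begin{proof}
These characters correspond to the irreducible projective representations of $G$ for a certain cocycle. Their number is that of the classes of $G$ which are regular for this cocycle. Since commuting elements have commuting lifts, all classes are regular. The sum of the squared degrees is the degree of $\alpha^E$. Finally, the determinant of a character $\chi$ over $\alpha$ is trivial on $B\le E'$, so $\alpha^{\chi(1)}=1$.
\end{proof}

For a finite $p$-group $H$, define $\theta(H)$ by
\[
\cp(H)=p^{-4}\bigl(1+(p^2-1)\theta(H)\bigr).
\]
Give $\chi\in\Irr(H)$ the {\it weight} $\chi(1)^2/|H|$, so that $\cp(H)$ is the weighted mean of $\chi(1)^{-2}$. The linear characters have total weight $1/|H'|$. If $\mu(H)$ denotes the total weight of the characters of degree at least $p^2$, then
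\begin{equation}\label{e:mu}
\theta(H)\le1+p^2/|H'|-\mu(H).
\end{equation}
Equality holds if no degree exceeds $p^2$, and in that case $\theta(H)\ge(p^2+1)/|H'|$.

From here until the end of the proof of Theorem \ref{t:tech}, $E$ is a finite $p$-group with a nontrivial commutator-free subgroup $B$. We put
\[
G=E/B,\qquad b=|B|=p^r,\qquad n=|G'|,\qquad\theta=\theta(E)=\theta(G),
\]
and use bars for images in $G$. If $\alpha\ne1$, there is no linear character over $\alpha$. Lemma \ref{l:schur} then shows that
\begin{equation}\label{e:alpha}
\theta\le\frac1{|G|}\sum_{\chi\text{ over }\alpha,\ \chi(1)=p}\chi(1)^2\le1.
\end{equation}
In particular $\cp(G)\le p^{-2}$. So $G$ is nonabelian, and $\cp(G)>1/n$ gives $n\ge p^3$.

Let $M$ be a maximal subgroup of $E$. Define
\[
c_M=|B\cap M'|,\qquad b_M=b/c_M,\qquad w_M=|E':M'B|,\qquad\ell_M=|E':M'|.
\]
Thus $\ell_M=b_Mw_M$, $n=w_M|\bar M'|$ and $|M'|=c_M|\bar M'|$. For $t\notin M$, the map $y\mapsto[y,t]M'$ is a homomorphism from $M$ onto $E'/M'$. Its kernel $K_M$ does not depend on $t$, has index $\ell_M$ in $M$, and contains $C_M(t)$. Hence
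\begin{equation}\label{e:class}
n\ge|t^E|=\ell_M\,|K_M:C_{K_M}(t)|\qquad(t\notin M).
\end{equation}
Let $\eps_M$ be the mean of $1/|t^E|$ over $t\in E\setminus M$, so that $1/n\le\eps_M\le1/\ell_M$. Counting separately the commuting pairs inside and outside $M\times M$ gives $\cp(E)=p^{-2}\cp(M)+(1-p^{-2})\eps_M$, that is,
\begin{equation}\label{e:rec}
\theta=\frac{\theta(M)-1}{p^2}+p^2\eps_M.
\end{equation}

\begin{lemma}\label{l:max}
Let $M$ be a maximal subgroup of $E$ and $K=K_M$.
\begin{enumerate}
\item[(a)] We have $|\bar M'|\ge b_M$ and $|M'|\ge b$.
\item[(b)] If $K$ is central in $E$, then $M'$ is a quotient of $\bigwedge^2(M/K)$.
\item[(c)] If $K$ is not central, then $|\bar M'|\ge pb_M$ and $\ell_M\eps_M\le(2p-1)/p^2$. Moreover, $\ell_M\eps_M\le(p^2+p-1)/p^3$ unless $C_E(K)$ is a maximal subgroup different from $M$.
\item[(d)] If $c_M>1$, then $\theta(M)\le1$ and $|\bar M'|\ge p^3$.
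\item[(e)] We have $\theta\le1/|M'|+p^2\eps_M$. If $c_M=1$, then $\mu(\bar M)/p^2$ may be subtracted from the right side.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:class}, $|\bar M'|\ge b_M|K:C_K(t)|$ for all $t\notin M$. This gives (a) and the first claim of (c). Part (b) holds because $M/K$ is abelian. The proportion $h$ of $E\setminus M$ that centralizes $K$ is $0$ if $C_E(K)\le M$, and $1/|E:C_E(K)|$ otherwise. As $\ell_M\eps_M\le h+(1-h)/p$, the rest of (c) follows. For (d), note that $B\cap M'$ is commutator-free in $M$. Finally, (e) follows from \eqref{e:rec}, using (d) if $c_M>1$ and \eqref{e:mu} for $\bar M$ if $c_M=1$.
\end{proof}

We now count the characters of degree $p$. Inside $\Lambda=\Hom(E',\C^\times)$, let $W$ be the subgroup of characters trivial on $B$, and $L_M$ the subgroup of those trivial on $M'$. Then $|L_M|=\ell_M$ and $|L_M\cap W|=w_M$. Put
\[
L=\bigcup_M L_M,\qquad T=|L\setminus W|/n.
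\]

\begin{lemma}\label{l:T}
We have $(b-1)\theta\le T$.
\end{lemma}
\begin{proof}
A character $\chi\in\Irr(E)$ of degree $p$ is induced from a linear character of a maximal subgroup $M$, so $M'\le\ker\chi$. If $\chi$ is nontrivial on $B$, all constituents of $\chi_{E'}$ lie in $L\setminus W$. Then $\chi$ occurs $\chi(1)$ times in $\sum_{\omega\in L\setminus W}\omega^E$, a character of degree $|L\setminus W|\,|E:E'|=T|G|$. Now add up \eqref{e:alpha} over all $\alpha\ne1$.
\end{proof}

Let $\Phi=\Phi(E)$, $V=E/\Phi$ and $d=\dim V$. We identify maximal subgroups of $E$ with hyperplanes of $V$. Let $I_M$ be the group of $E$-invariant elements of $L_M$, and $i_M=|I_M|$. Note that $i_M>1$ whenever $\ell_M>1$. The subgroup $M$ fixes $L_M$ pointwise. For $t\notin M$, the map $\omega\mapsto\omega^t\omega^{-1}$ sends $L_M$ into $L_M\cap W$ with kernel $I_M$, so
\begin{equation}\label{e:iw}
\ell_M/i_M\le w_M.
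\end{equation}
A noninvariant element of $L_M$ has stabilizer $M$, and hence lies in no other $L_N$.

If $\omega\in I_M$, then $(x,y)\mapsto\omega([x,y])$ is bimultiplicative and trivial on $M\times M$. Its values are therefore $p$-th roots of unity, and we regard $\omega$ as an alternating form on $V$ that vanishes on the hyperplane $M=\ker u$. Thus $I_M=u\wedge A_M$ for a subspace $A_M$ of $V^*$ that contains $u$ and has order $pi_M$. In particular $i_M\le p^{d-1}$. A nontrivial $\omega\in I_M$ has rank $2$. It lies in $L_N$ for exactly $p+1$ maximal subgroups $N$, namely those containing its radical.

For $t\in E$, let $U_t\le V^*$ be spanned by the linear forms $\omega(t,\cdot)$ with $\omega\in\bigcup_MI_M$. Put $\sigma(t)=|U_t|$ and $h(t)=|\Phi:C_\Phi(t)|$. Since $U_t$ annihilates $C_E(t)\Phi$, and evaluation at $t\notin M$ is injective on $I_M$, we have
\begin{equation}\label{e:sigma}
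\sigma(t)h(t)\le|t^E|\le n,\qquad\text{and}\qquad\sigma(t)\ge i_M\ \text{ if }t\notin M.
\end{equation}

\begin{lemma}\label{l:count}
\begin{enumerate}
\item[(a)] For every $t\in E$ we have $\sum_{M\not\ni t}(\ell_M/i_M-1)\le p(h(t)-1)$.
\item[(b)] Suppose that $i_M\le\lambda$ and $\eps_M\ge\eps>0$ for all $M$ with $b_M>1$. If $L\setminus W$ has $x_1$ invariant and $x_2$ noninvariant elements, then
\[
\frac{(p+1)x_1}{\lambda}+\frac{x_2}{p}\le\frac{p}{(p-1)\eps}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image of the endomorphism $\omega\mapsto\omega^t\omega^{-1}$ of $\Lambda$ has order $|E'/E'':C_{E'/E''}(t)|\le h(t)$. For each $M\not\ni t$, this image contains $\ell_M/i_M-1$ nontrivial elements of $L_M$. A nontrivial character lies in $L_M$ for at most $p$ subgroups $M\not\ni t$.

(b) Let $x_1(t)$ and $x_2(t)$ count the invariant and noninvariant $\omega\in L\setminus W$ that lie in some $L_M$ with $t\notin M$. By (a) and \eqref{e:sigma}, $x_2(t)\le p\sigma(t)(h(t)-1)$.

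If $\omega$ is counted by $x_1(t)$, then $v=\omega(t,\cdot)$ is a nonzero element of $U_t$. The hyperplane $N=\ker v$ contains $t$ and the radical of $\omega$. So $\omega\in I_N$ and $b_N>1$. Evaluation at $t$ maps $I_N$ onto $\langle v\rangle$, so at most $\lambda/p$ forms give the same $v$. Hence $x_1(t)\le\sigma(t)\lambda/p$, and
\[
p\,x_1(t)/\lambda+x_2(t)/p\le\sigma(t)h(t)\le|t^E|.
\]
Divide by $|t^E|$ and average over $t\in E$. A noninvariant $\omega$ contributes at least $(1-1/p)\eps/p$. An invariant $\omega$ is counted exactly when $t$ lies outside $p$ of its $p+1$ maximal subgroups. It therefore contributes at least $(p+1)(1-1/p)\eps/\lambda$.
\end{proof}

The last lemma of this section will be applied to a minimal counterexample.

\begin{lemma}\label{l:covering}
Suppose that $\ell_M>1$ for all $M$. Choose $M_0$ with $i_{M_0}=p^a$ as large as possible, put $k=d-1-a$, and let $\eta$ be the mean of $1/\sigma(t)$ over $t\notin M_0$. Then
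\[
\eps_{M_0}\le\eta\le p^{1-d}\bigl(1+p^{-1}-p^{-k-1}\bigr).
\]
If $\Phi$ is not central in $E$, then $n\ge p^d$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{e:sigma}. Let $0\ne x\in V$. For each of the $p^{d-1}$ forms $u\in V^*$ with $u(x)=1$, there is a nonzero $u\wedge v\in I_{\ker u}$, and we may take $v(x)=0$. Then $v\in U_x$ and $u\in A_{\ker v}$. Each $A_N$ has at most $p^a$ elements taking the value $1$ at $x$. Hence $(\sigma(x)-1)/(p-1)\ge p^k$, and so $\sigma(x)\ge p^{k+1}$.

Write $x^\perp$ for the annihilator of $U_x$ in $V$. Let $R$ be the annihilator of $A_{M_0}$, a subspace of $M_0$ of dimension $k$. If $t\notin M_0$, then $t^\perp=\langle t\rangle\oplus(R\cap t^\perp)$, so $1/\sigma(t)=p^{1-d}|R\cap t^\perp|$. A nonzero $x\in R$ lies in $t^\perp$ for a proportion at most $1/\sigma(x)$ of these $t$. Thus $\eta\le p^{1-d}(1+(p^k-1)p^{-k-1})$.

Finally, suppose that $\Phi$ is not central and $n\le p^{d-1}$. A proportion at least $1-1/p$ of the elements $t\notin M_0$ have $h(t)\ge p$, and hence $\sigma(t)\le p^{d-2}$. The others have $\sigma(t)\le p^{d-1}$. So $\eta\ge p^{1-d}(p-1+1/p)$, contrary to the bound just proved.
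\end{proof}

\section{Commuting probability}\label{s:cp}

\noindent
The value of $\theta$ corresponding to $\beta(p,r)$ is $\tau_r$, where
\[
\tau_1=2/p,\qquad\tau_5=(p^2+1)/p^5,\qquad\tau_r=(p+1)/p^r\quad(r\ne1,5).
\]
This sequence is strictly decreasing. By Proposition \ref{p:cover}, the bound in Theorem \ref{t:main} follows from the next statement.

\begin{theorem}\label{t:tech}
If a finite $p$-group $E$ has a commutator-free subgroup of order $p^r>1$, then $\theta(E)\le\tau_r$.
\end{theorem}

We dispose of some special cases first.

\begin{lemma}\label{l:r1}
Theorem \ref{t:tech} holds for $r=1$.
\end{lemma}
\begin{proof}
Suppose that $\theta>2/p$. Then $p$ is odd by \eqref{e:alpha}. For every $M$ we have $\theta\le1/|M'|+p^2\eps_M$ and $|M'|\ge p$, so $\ell_M\le p^2$. If $\ell_M=p^2$, then $|M'|=pn/\ell_M\ge p^2$. Lemma \ref{l:max} shows that $K_M$ is not central and that $\theta\le p^{-2}+(2p-1)p^{-2}=2/p$, a contradiction.

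So $\ell_M\le p$ for all $M$, and all elements of $L$ are invariant. Lemma \ref{l:T} and Lemma \ref{l:count}(b), with $\lambda=p$ and $\eps=1/n$, give $(p-1)\theta\le p^2/(p^2-1)$. This is less than $2(p-1)/p$ for $p\ge3$, a contradiction.
\end{proof}

\begin{lemma}\label{l:small}
Let $H$ be a $p$-group with a central subgroup $Z$ such that $H/Z$ is elementary abelian of order $p^m$. Then
\[
\theta(H)\le\frac1p+\frac{p^3}{|H'|}\quad\text{if }m=4,\qquad
\theta(H)\le\frac1{p^3}+\frac{p^5}{|H'|}\quad\text{if }m=5.
\]
Suppose that $H=E$. If $m=4$, then $r\le2$. If $m=5$ and $r\ge4$, then $\theta\le\tau_r$.
\end{lemma}
\begin{proof}
Let $S$ be the kernel of $\bigwedge^2(H/Z)\to H'$, so $|S|=p^{\binom m2}/|H'|$. There are $p^{m+1}+p^m-p$ linearly dependent pairs in $H/Z$. A nonzero element of $S$ equals $x\wedge y$ for at most $p(p^2-1)$ pairs $(x,y)$. Therefore
\[
p^{2m}\cp(H)\le p^{m+1}+p^m-p+p(p^2-1)(|S|-1),
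\]
which gives both inequalities.

Let $H=E$, $m=4$ and $r\ge3$. Since $n\ge p^3$, we must have $E'=\bigwedge^2(E/Z)$ and $\dim B=3$. By the Chevalley--Warning theorem, the Pl\"ucker quadratic form has a nontrivial zero on $B$. This zero is a commutator, a contradiction.

Let $H=E$, $m=5$ and $r\ge4$. No character degree of $G$ exceeds $p^2$, so $p^2+1\le n\theta\le n/p^3+p^5/b\le n/p^3+p$. This forces $n\ge p^5$. As $bn\le p^{10}$, we get $r\in\{4,5\}$ and $\theta\le p^{-3}+1/b=\tau_r$.
\end{proof}

\begin{lemma}\label{l:abelian}
Let $N$ be an abelian normal subgroup of $E$ with $E/N\cong(\Z/p\Z)^2$. Then $w_M>1$ for every maximal subgroup $M$ containing $N$.
\end{lemma}
\begin{proof}
Let $E=\langle x,y,N\rangle$. For $u,v\in N$ we have $[xu,yv]=[x,y][u,y][x,v]$, so the coset $[x,y][N,E]$ consists of commutators. The group $E'/[N,E]$ has order at most $p$ and is generated by the image of $[x,y]$. Since $B\ne1$, not all elements of $E'$ are commutators, so $E'\ne[N,E]$. Replacing $x$ by its powers, we see that all elements of $E'\setminus[N,E]$ are commutators. Hence $M'B\le[N,E]<E'$.
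\end{proof}

\begin{proposition}\label{p:full}
If $r\ge2$ and $c_M=1$ for some maximal subgroup $M$, then $\theta\le\tau_r$.
\end{proposition}
\begin{proof}
Here $b_M=b$, and Lemma \ref{l:max} gives $|M'|\ge b$ and
\begin{equation}\label{e:full}
\theta\le1/|M'|+p^2\eps_M-\mu(\bar M)/p^2.
\end{equation}
If $w_M>1$, then $\eps_M\le1/(pb)$ and $\theta\le(p+1)/b\le\tau_r$. So let $w_M=1$ and write $K=K_M$. Now $\ell_M=b$ and $E'=M'\times B$. The group $E/M'$ has class $2$, centre $K/M'$, and a derived subgroup of exponent $p$. Hence $E/K$ is elementary abelian of order $p^{r+1}$.

Suppose first that $K$ is central. Lemma \ref{l:max}(b) excludes $r=2$, and Lemma \ref{l:small} settles $r=3,4$. Let $r\ge5$. The linear characters of $\bar M'$ make up a space of alternating forms on $M/K$ of dimension at least $5$. The characters of $\bar M$ over a form of rank $2j$ have degree $p^j$ and total weight $1/|\bar M'|$.

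A space of forms of rank at most $2$ and of dimension greater than $3$ vanishes on a common hyperplane. Such a hyperplane would yield an abelian subgroup excluded by Lemma \ref{l:abelian}. So some $4\times4$ Pfaffian is a nonzero quadratic form on our space. A nonzero quadratic form over $\F_p$ is nonzero on a proportion at least $(1-1/p)^2$ of the vectors. Thus $\mu(\bar M)\ge(1-1/p)^2$, and since $b\ge p^5$,
\[
\theta\le\frac{1+p^2}b-\frac{(p-1)^2}{p^4}\le\frac{p+1}b.
\]

Suppose now that $K$ is not central, so $|M'|\ge pb$. If $b\eps_M\le(p^2+p-1)/p^3$, then \eqref{e:full} gives $\theta\le(p+1)/b$. We may therefore assume that $C=C_E(K)$ is a maximal subgroup different from $M$. As $Z(K)=K\cap C$ has index at most $p$ in $K$, the group $K$ is abelian. So $K$ is central in $N=M\cap C$, where it has index $p^{r-1}$. By Lemma \ref{l:abelian}, $N$ is nonabelian, whence $r\ge3$.

Both $X=[\bar K,\bar M]$ and $Y=\bar N'$ are nontrivial normal subgroups of $\bar M$. Let $\chi\in\Irr(\bar M)$ be nontrivial on both. Then $\bar K$ does not act by scalars, so $\chi_{\bar N}$ is reducible. Its constituents are nonlinear, so $\chi(1)\ge p^2$. Hence
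\[
\mu(\bar M)\ge1-\frac1{|X|}-\frac1{|Y|}+\frac1{|XY|}\ge\Bigl(1-\frac1p\Bigr)^2.
\]
As $b\ge p^3$, inequality \eqref{e:full} yields
\[
\theta\le\frac1{pb}+\frac{2p-1}b-\frac{(p-1)^2}{p^4}\le\frac{p+1}b.\qedhere
\]
\end{proof}

For the prime $2$, the induction needs better bounds when the derived subgroup is large.

\begin{lemma}\label{l:two}
Let $p=2$ and $n\ge32$. If $b=2,4,8$, then $\theta\le\frac34,\frac7{16},\frac{11}{32}$, respectively.
\end{lemma}
\begin{proof}
Suppose not. For every $M$ we have
\[
\theta\le1/|M'|+4\eps_M,\qquad|M'|=bn/\ell_M\ge\max(b,32b/\ell_M).
\]
If $\ell_M\ge32$, this gives $\theta\le1/b+1/8$. If $\ell_M=16$, it gives $\theta\le1/(2b)+1/4$. If $\ell_M=8$ and $b=2$, it gives $\theta\le5/8$. If $\ell_M=8$ and $b=4$, then $|M'|\ge16$, so $K_M$ is not central and $\theta\le1/16+3/8$. All of these contradict our assumption.

Hence $\ell_M\le\lambda$ for all $M$, where $\lambda=4,4,8$, respectively. It follows that $4n\eps_M\ge32\theta-\lambda/b$, which exceeds $22,13,10$, respectively. By Lemma \ref{l:count}(b),
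\[
T\le\frac{\max(2\lambda/3,4)}{n\min_M\eps_M}<\frac8{11},\ \frac{16}{13},\ \frac{32}{15},
\]
respectively. On the other hand, Lemma \ref{l:T} gives $T>\frac34,\frac{21}{16},\frac{77}{32}$, respectively, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tech}]
We use induction on $r$. By Lemma \ref{l:r1} we may take $r\ge2$. Let $E$ be a counterexample of least order. If $b_M=1$ for some $M$, then $B\le M'$ and $M$ is a smaller counterexample. Together with Proposition \ref{p:full}, this shows that
\[
b_M>1\quad\text{and}\quad c_M>1\quad\text{for every maximal subgroup }M.
\]
If $c_M=p^s$, then $\theta(M)\le\tau_s$ by induction. By \eqref{e:rec},
\begin{equation}\label{e:key}
p^4\eps_M>p^2\tau_r+1-\theta(M).
\end{equation}

\smallskip\noindent
{\it Step 1. For every $M$ we have $\ell_M\le p^3$, and $\ell_M\le p^2$ if $r\le3$.}

For $r=2$, the right side of \eqref{e:key} is at least $p+2-2/p\ge p+1$, so $\ell_M\le p^2$. For $r=3$ it is at least $2-1/p$. By Lemma \ref{l:max}(c), either $\ell_M\le p^2$, or $\ell_M=p^3$ and $K_M$ is central. The second option gives $|M'|\le p^3$, whereas $|M'|=c_M|\bar M'|\ge p^4$.

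Now let $r\ge4$ and assume that $\ell_M\ge p^4$. Consider first the case when $\ell_M=p^4$ and $K_M$ is central. Then $\theta=\theta(M)/p^2$ by \eqref{e:rec}. Since $|M'|\ge p^4$, Lemma \ref{l:max}(b) shows that $M/K_M$ is elementary abelian and $|M'|\le p^6$.

Suppose that $|\bar M'|=b_M$. Then $n=\ell_M$, so $t^G=tG'$ for all $t\in G\setminus\bar M$. By column orthogonality, all nonlinear irreducible characters of $G$ vanish off $\bar M$, and so are induced from $\bar M$. Their degrees are at most $p^2$, because $|G:Z(G)|\le p^5$. Thus $\mu(\bar M)=0$, and equality in \eqref{e:mu} gives $\theta(M)>1$, which is false. Therefore $|M'|\ge pb$. It follows that $r\in\{4,5\}$, and Lemma \ref{l:small} gives $\theta\le p^{-3}+1/b=\tau_r$, a contradiction.

So either $\ell_M\ge p^5$, or $\ell_M=p^4$ and $K_M$ is not central. In both cases
\begin{equation}\label{e:upper}
p^4\eps_M\le(2p-1)/p^2.
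\end{equation}
For $r=4$, the right side of \eqref{e:key} is at least $(p^2-p+1)/p^2$, which contradicts \eqref{e:upper}. Let $r\ge5$ and let $p$ be odd. If $c_M\ge p^2$, the right side of \eqref{e:key} exceeds $(p^2-p-1)/p^2$. If $c_M=p$ and $r=5$, it exceeds $(p^2-p)/p^2$. Both contradict \eqref{e:upper}. If $c_M=p$ and $r\ge6$, then $\ell_M\ge p^5$, and $p^4\eps_M\le1/p\le1-2/p$ contradicts \eqref{e:key}.

This leaves $p=2$ and $r\ge5$, where \eqref{e:key} reads $\theta(M)>1+4\tau_r-16\eps_M$. We shall apply Lemma \ref{l:two} to $M$ and its commutator-free subgroup $B\cap M'$.

Suppose that $\ell_M=16$. Then $c_M\ge2^{r-4}$, the group $K_M$ is not central, and $\theta(M)>1/4+4\tau_r$. For $r\ge8$ this contradicts $\theta(M)\le\tau_4=3/16$. For $r=5,6,7$ it says that $\theta(M)>\frac78,\frac7{16},\frac{11}{32}$, respectively. If $c_M>2^{r-4}$, this contradicts $\theta(M)\le\tau_{r-3}$. If $c_M=2^{r-4}$, then $|\bar M'|\ge2b_M=32$, and it contradicts Lemma \ref{l:two}.

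Suppose that $\ell_M\ge32$. Then $\theta(M)>1/2+4\tau_r$, so $r\ge6$, $c_M\le4$ and $b_M\ge16$. We have $\theta(M)\le3/4$, by induction if $c_M=4$ and by Lemma \ref{l:two} if $c_M=2$. Thus $16\eps_M>1/4+4\tau_r$, and so $\ell_M=32$. If $c_M=2$, then $r=6$ and $16\eps_M>7/16$, so $K_M$ is central. If $c_M=4$, then Lemma \ref{l:two} forces $|\bar M'|=b_M=16$, so again $r=6$ and $K_M$ is central.

In either case $\theta(M)>11/16$ and $|M'|\ge64$. By Lemma \ref{l:max}(b), $M/K_M$ is isomorphic to $(\Z/2\Z)^5$ or to $\Z/4\Z\times(\Z/2\Z)^3$. So $M'$ has exponent $2$, and squares are central in $M$. Lemma \ref{l:small}, with $m=5$ or $m=4$, gives $\theta(M)\le5/8$. This contradiction completes Step 1.

\smallskip\noindent
{\it Step 2. We have $d\le3$ if $r=2$, $d\le4$ if $r=3$, and $d\le5$ if $r\ge4$.}

Lemma \ref{l:covering} applies, and we use its notation from now on. It gives $p^4\eps_{M_0}<p^{5-d}(1+1/p)$. The right side of \eqref{e:key} is at least $p+1$ for $r=2$, and at least $1+1/p$ for $r=3$. For $r\ge4$, Step 1 gives $c_{M_0}\ge p^{r-3}$, so the right side is at least $p^2\tau_r+1-\tau_{r-3}$. For $r=4,5,6$ this number equals
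\[
1-p^{-1}+p^{-2},\qquad1-p^{-2}+p^{-3},\qquad1-p^{-2}+p^{-4},
\]
and for $r\ge7$ it exceeds $1-\tau_4$. It is thus always at least $3/4\ge(p+1)/p^2$. The claim follows.

\smallskip\noindent
{\it Step 3. We have $T\le(p+1)(1-1/b)$.}

This will finish the proof, since Lemma \ref{l:T} then gives $\theta\le(p+1)/b\le\tau_r$.

Suppose that $d\le3$. By \eqref{e:iw} we have $b_M\le i_M\le p^2$, and $b_M=p$ if $r=2$. Lemma \ref{l:max}(d) gives
\[
T\le\sum_M\frac{\ell_M-w_M}n=\sum_M\frac{b_M-1}{|\bar M'|}\le\frac{p^2+p+1}{p^3}\max_M(b_M-1).
\]
This is less than $1$ if $r=2$, and is always at most $(p+1)(1-p^{-3})$, as required.

Now let $d\in\{4,5\}$. By Step 2 and Lemma \ref{l:small}, $\Phi$ is not central. Hence $n\ge p^d$. There are $\nu=(p^d-1)/(p-1)$ maximal subgroups, and
\begin{equation}\label{e:L}
|L|-1=X+\sum_M\frac{i_M-1}{p+1},\qquad\text{where }X=\sum_M(\ell_M-i_M).
\end{equation}
If $r=3$, then $p\le i_M\le\ell_M\le p^2$. Each $M$ contributes at most $p^2-p+(p-1)/(p+1)$ to \eqref{e:L}, and so $T<p+1/(p+1)\le(p+1)(1-p^{-3})$.

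Let $r\ge4$. It suffices to prove that $T\le(p+1)(1-p^{-4})$. If $\ell_M>i_M$, then $i_M\le p^2$. Lemma \ref{l:count}(a) and \eqref{e:sigma} therefore give
\[
\sum_{M\not\ni t}(\ell_M-i_M)\le p^3\bigl(n/\sigma(t)-1\bigr).
\]
Each $M$ misses a proportion at least $1-1/p$ of the elements $t\notin M_0$. Averaging over these $t$, we obtain
\begin{equation}\label{e:X}
X\le p^4(n\eta-1)/(p-1).
\end{equation}

If $a\le2$, then $|L|-1\le p^d-1+X$. Using \eqref{e:X}, $n\ge p^d$ and Lemma \ref{l:covering}, we get
\[
T\le\frac1n\Bigl(p^d-\frac{p^4}{p-1}\Bigr)+\frac{p^4\eta}{p-1}\le1+\frac{p^{5-d}-p^{4-d-k}}{p-1}.
\]
This is at most $2$ if $d=5$. If $d=4$, then $k\le2$ and it is at most $2+p^{-1}+p^{-2}$. Both numbers are less than $(p+1)(1-p^{-4})$.

Finally let $a=3$, so that $k=d-4$. Since $i_M\le p^3-(\ell_M-i_M)$, equation \eqref{e:L} gives $(p+1)(|L|-1)\le\nu(p^3-1)+pX$. By \eqref{e:X},
\begin{equation}\label{e:last}
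(p^2-1)(|L|-1)\le(p^d-1)(p^3-1)-p^5+p^5n\eta.
\end{equation}
We must show that $(p^2-1)T\le D$, where $D=(1-p^{-4})(p^3-1+p^2-p)$. For $d=5$, we have $n\ge p^5$ and $p^5\eta\le p+1-p^{-1}$, so
\begin{align*}
(p^2-1)T&\le(1-p^{-5})(p^3-1)+p-p^{-1}\\
&=D-(p-1)\bigl(p-1-p^{-1}-p^{-2}-p^{-3}+p^{-5}\bigr)<D.
\end{align*}
For $d=4$, we have $n\ge p^4$ and $\eta\le p^{-3}$. If $X=0$, then \eqref{e:L} gives $(p^2-1)T\le(1-p^{-4})(p^3-1)<D$. If $X>0$, then $L\cap W$ has a nontrivial element by \eqref{e:iw}, so $|L\setminus W|\le|L|-2$. Now \eqref{e:last} yields
\[
(p^2-1)T\le(1-p^{-4})(p^3-1)+p^2-p-(p^2-1)p^{-4}\le D.\qedhere
\]
\end{proof}

It remains to show that the bounds are attained. For $r=1$ this is done by the group $G_2$ of \cite{JM15}. For $r\ge2$ we use groups of class $2$, in the manner of \cite{Bog88}. Let $\gamma\colon V\times V\to Y$ be an alternating bilinear map of finite $\F_p$-spaces whose values span $Y$. Choose a bilinear $f$ with $f(x,y)-f(y,x)=\gamma(x,y)$. The rule $(x,u)(y,v)=(x+y,u+v+f(x,y))$ makes $V\times Y$ a group $E_\gamma$ with derived subgroup $Y$ and commutator map $\gamma$.

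\begin{example}\label{e:pencil}
Let $r\ge2$, $F=\F_{p^r}$, $V=\F_p^2\oplus F$ and $Y=\F_p\oplus F\oplus F$. Put
\[
\gamma\bigl((x,u),(y,v)\bigr)=(x_1y_2-x_2y_1,\ x_1v-y_1u,\ x_2v-y_2u).
\]
Choose $\zeta\in F\setminus\F_p$ and let $B=\{(0,z,\zeta z)\mid z\in F\}$. If the first coordinate of a value of $\gamma$ is zero, then $x$ and $y$ are dependent, and the other two coordinates are linearly dependent over $\F_p$. So $B$ is commutator-free of order $p^r$.

There are $p^{2r}$ commuting pairs in $V$ with $x=y=0$. Each of the remaining $(p+1)(p^2-1)$ dependent pairs $(x,y)$ extends to $p^r$ commuting pairs. Thus $\cp(E_\gamma)=\beta(p,r)$ for $r\ne5$. For $r=2$ this is the commuting probability of the group $G_1$ of \cite{JM15}.
\end{example}

\begin{example}\label{e:suzuki}
Let $V=\F_{p^5}$, viewed as an $\F_p$-space, and let $\gamma\colon V\times V\to\bigwedge^2V$ be the wedge product. Let $B$ be the kernel of the linear map $\bigwedge^2V\to V$ given by $x\wedge y\mapsto xy^p-x^py$. This map is familiar from Suzuki $2$-groups \cite{Hig63} and from codes of alternating forms \cite{DG75}. We have $|B|\ge p^5$. Since $xy^p=x^py$ only if $x$ and $y$ are dependent over $\F_p$, the subgroup $B$ is commutator-free. Finally, $\cp(E_\gamma)=(p^6+p^5-p)/p^{10}=\beta(p,5)$.
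\end{example}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound follows from Proposition \ref{p:cover} and Theorem \ref{t:tech}. For $r\ge2$, take $G=E_\gamma/B$ from Example \ref{e:pencil} if $r\ne5$, and from Example \ref{e:suzuki} if $r=5$. Then $\cp(G)=\beta(p,r)$, and $|\B_0(G)|\ge p^r$ by Proposition \ref{p:cover}. Equality holds because $\beta(p,r)>\beta(p,r+1)$.
\end{proof}

\section{Applications}\label{s:app}

\noindent
We begin with exponents, which also provide the reduction to the primes $2$ and $3$ needed for arbitrary groups.

\begin{proof}[Proof of Theorem \ref{t:exp}]
Write $G=E/B$ as in Proposition \ref{p:cover}, and let $\alpha$ be a linear character of $B$ of order $e=\exp\B_0(G)$. Lemma \ref{l:schur} gives $\kk(G)e^2\le|G|$, which is the first claim.

For the second, let $Q=\F_p^{k+1}$, and let $P=E_\gamma$ for the wedge product $\gamma\colon Q\times Q\to\bigwedge^2Q$. For each subgroup $C\le Q$ of order $p$, let $P_C$ be its preimage in $P$. These subgroups are abelian, and any two commuting elements of $P$ lie in one of them.

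Let $A_C$ be the permutation module $(\Z/p^k\Z)[Q/C]$, and put $A=\bigoplus_CA_C$. The sum $z$ of all the standard basis elements of $A$ is invariant and has order $p^k$. In each $A_C$ its coefficients add up to $p^k=0$, so $z\in[A,P]$. Hence $B=\langle z\rangle^m$ is a central subgroup of $E=A^m\rtimes P$, and $B\le E'$.

Suppose that $[x,y]\in B$. The images of $x$ and $y$ in $P$ commute, so $x,y\in A^m\rtimes P_C$ for some $C$. This group has the abelian quotient $A_C^m\times P_C$, into which $B$ injects. Therefore $[x,y]=1$, and $B$ is commutator-free. So $\B_0(E/B)$ maps onto $(\Z/p^k\Z)^m$. Since $A^m\times P'$ is an abelian subgroup of index $p^{k+1}$ in $E$, we have $\cp(E/B)=\cp(E)>p^{-2k-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:global}]
We may assume that $\B_0(G)\ne0$. As $\cp(G)>1/16$, Theorem \ref{t:exp} shows that $\B_0(G)$ has exponent $p\in\{2,3\}$. Let $S$ be a Sylow $p$-subgroup of $G$. Then $\cp(S)\ge\cp(G)$, and $|\B_0(G)|\le|\B_0(S)|$ by \cite[Lemma 2.6]{BMP04}. If $p=2$, Theorem \ref{t:main} finishes the proof.

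Let $p=3$. Since $\beta(3,2)=41/729<1/16$, we have $|\B_0(G)|=3$. Moreover $\beta(2,r)<\cp(S)\le\beta(3,1)<1/4$, so $r\ge2$ and $3<2^r$.
\end{proof}

Lastly, we record when the commuting probability alone controls the order of the multiplier.

\begin{corollary}
Let $\eps>0$. The orders of the Bogomolov multipliers of the finite groups $G$ with $\cp(G)>\eps$ are bounded if and only if $\eps>1/16$. For finite $p$-groups, the same holds with $p^{-4}$ in place of $1/16$.
\end{corollary}
\begin{proof}
The numbers $\beta(p,r)$ decrease strictly to $p^{-4}$. Boundedness follows from Corollary \ref{c:global} and Theorem \ref{t:main}, and the extremal groups of that theorem give the converse.
\end{proof}

\end{document}
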